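\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A Short Proof that the $\gamma$-Invariants Lift Milnor Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Davis and Park that the $\gamma$-invariants of a $3$-component link are concordance invariants, up to a natural action of $\Z$, and lift the Milnor invariants $\bar\mu(1^k23)$. The $\gamma$-invariants are the digits of the $(t-1)$-adic expansion of the second component in the homology of an infinite cyclic cover of the complement of the other two. Both halves of the theorem follow from the uniqueness of these digits. The proof needs neither equivariant intersection forms nor Massey products, and it applies to weak cobordisms that need not be locally flat.
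\end{abstract}

\maketitle

\section{Introduction}

In the 1950s, Milnor \cite{Mil54,Mil57} extracted higher-order linking numbers $\bar\mu_L(I)$ from the Magnus expansions of the longitudes of a link $L$. Each is only a residue class, whose modulus is determined by the invariants of lower order. In 1985, Cochran \cite{Coc85} used iterated intersections of Seifert surfaces to define integer invariants $\beta^k$ of $2$-component links with linking number zero, and he later showed that they lift $\bar\mu(1^{2k}22)$ \cite[Theorem~6.10]{Coc90}. Here $1^k$ stands for the index $1$ repeated $k$ times. Davis and Park \cite{DP26} recently proved a counterpart for three components. The purpose of this article is to give a simpler proof of their main theorem.

We first recall the construction. Let $L=(L_1,L_2,L_3)$ be a link with a \emph{distinguished component}, meaning that $\lk(L_1,L_2)=\lk(L_1,L_3)=0$. Fix a Seifert surface $G$ for $L_1$ that misses $L_2\cup L_3$. Starting from $L_{1^02}=L_2$, define knots $L_{1^k2}$ in the complement of $G\cup L_3$ as follows. Choose a Seifert surface $F$ for $L_{1^k2}$ that misses $L_1$ and meets $G$ transversely in a knot. Orient this knot by the cross product $n_G\times n_F$ of the positive normals, and push it slightly off $G$ in the direction $n_G$. The result is the \emph{derivative} $L_{1^{k+1}2}$. The \emph{$\gamma$-invariants} are
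\[
\gamma^k(L)=\lk(L_{1^k2},L_3),\qquad k\ge 0.
\]
They form an element $\gamma(L)$ of the group $\Z^\infty$ of all integer sequences. Let $T$ be the shift $(a_0,a_1,\dots)\mapsto(0,a_0,a_1,\dots)$.

\begin{theorem}[{Davis--Park \cite[Theorem~1.1]{DP26}}]\label{thm:main}
Let $L$ and $L'$ be $3$-component links with a distinguished component. For any choices of the surfaces above, the following hold.
\begin{enumerate}
\item\label{main:conc} If $L$ and $L'$ are concordant, then $\gamma(L)=(T+\Id)^r\gamma(L')$ for some $r\in\Z$.
\item\label{main:milnor} For every $k\ge0$,
\[
\gamma^k(L)\equiv\bar\mu_L(1^k23)\pmod{\gcd\{\bar\mu_L(1^i23)\mid i<k\}}.
\]
\end{enumerate}
\end{theorem}

As in \cite{DP26}, the concordance in \eqref{main:conc} may be smooth, locally flat or just continuously embedded, and it may be replaced by a weak cobordism; see Theorem~\ref{thm:weak}.

\begin{remark}\label{rmk:sign}
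The sign in \eqref{main:milnor} depends on a convention that is left implicit in \cite{DP26}. The congruence holds as written when loops are multiplied from right to left, like maps. When they are multiplied from left to right, $\bar\mu_L(1^k23)$ must be replaced by $(-1)^k\bar\mu_L(1^k23)$. We prove both versions. For $k=1$, this is the known minus sign in the formula for $\bar\mu(123)$ as a count of triple points; see \cite{MM03}.
\end{remark}

The proof in \cite{DP26} has two separate halves. For \eqref{main:conc}, Davis and Park use a rational function $h(L)$ modeled on the $\eta$-invariant of Kojima and Yamasaki \cite{KY79}. They prove its invariance from the vanishing of an equivariant intersection form, and then compute its Taylor series. For \eqref{main:milnor}, they construct a defining system for a Massey product and apply Porter's theorem \cite{Por80}.

We instead remove $L_3$ as well as $L_1$ before passing to the infinite cyclic cover. If $m$ is a meridian of $L_3$, then in the first homology of this cover,
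\[
[L_{1^k2}]=\gamma^k(L)\,[m]+(t-1)\,[L_{1^{k+1}2}].
\]
Thus taking a derivative is division by $t-1$, and $\gamma^k(L)$ is the remainder. The exact sequence of the cover shows that the remainders are unique. Part \eqref{main:conc} follows because a concordance preserves $[L_2]$ and $[m]$ up to powers of $t$. Part \eqref{main:milnor} follows because the Magnus expansion of a longitude computes the same remainders. In fact, for suitably chosen meridians, $\gamma^k(L)$ equals a Magnus coefficient as an integer (Proposition~\ref{prop:magnus}). Beyond textbook algebraic topology, we use only the well-definedness and cyclic symmetry of Milnor's invariants.

Several ingredients have earlier sources. Cutting a Seifert surface open along $G$ and lifting it goes back to Cochran \cite[Theorem~7.1]{Coc85}. Tsukamoto and Yasuhara \cite[Theorem~1.4]{TY07}, who first studied the sequence $\gamma^k$ (up to signs), used this device to compute the Taylor series of $h(L)$, and it reappears in \cite[Proposition~4.4]{DP26}. Our Proposition~\ref{prop:expansion} is a homological form of their recursion. The exact sequence, and its use in controlling multiplication by $t-1$, come from Milnor \cite{Mil68}. Relations between Magnus coefficients and Alexander-type invariants are classical; see Murasugi \cite{Mur66}, Levine \cite{Lev99}, and especially Traldi \cite{Tra84}, who presents the completed Alexander module in terms of these coefficients. Our contribution is to deduce the whole of Theorem~\ref{thm:main} from the single uniqueness statement in Lemma~\ref{lem:unique}.

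\subsection*{Notation and conventions}
Links are tame, ordered and oriented, and homology has integer coefficients. Meridians have linking number $+1$ with their components, and boundaries are oriented with the outward normal first. The product $gh$ of two loops traverses $h$ first.

We regard $\Z[t^{\pm1}]$ as a subring of $\Z[[x]]$ by setting $t=1+x$. The two rings agree modulo $x^n$, so power series act on $H/x^nH$ for every $\Z[t^{\pm1}]$-module $H$. A congruence modulo $x^n$ in $H$ is an equality in this quotient. We write
\[
\Gamma_L=\sum_{k\ge0}\gamma^k(L)\,x^k\in\Z[[x]].
\]
Applying $T+\Id$ to $\gamma(L)$ amounts to multiplying $\Gamma_L$ by the unit $t$.

\subsection*{Organization}
Section~\ref{sec:expansion} contains the expansion of $[L_2]$ and its uniqueness. We prove Theorem~\ref{thm:main}\eqref{main:conc} in Section~\ref{sec:weak} and Theorem~\ref{thm:main}\eqref{main:milnor} in Section~\ref{sec:milnor}. Section~\ref{sec:questions} poses a question suggested by the proof.

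\section{Derivatives and the $(t-1)$-adic expansion of a component}\label{sec:expansion}

Let $M=S^3\sm(L_1\cup L_3)$, and let $\wt M$ be the infinite cyclic cover of $M$ given by linking number with $L_1$. The preimage of $M\sm G$ is a disjoint union of copies $t^iS$, $i\in\Z$, of $M\sm G$. A path that crosses $G$ in the direction $n_G$ passes from $t^iS$ to $t^{i+1}S$. For a $1$-cycle $c$ in $M\sm G$, let $[c]\in H_1(\wt M)$ be the class of its copy in $S$. All small meridians of $L_3$ are homologous in $M\sm G$, so they define one class $[m]$.

\begin{proposition}\label{prop:expansion}
For every $n\ge0$, we have $[L_2]\equiv\Gamma_L\,[m]\pmod{x^n}$ in $H_1(\wt M)$.
\end{proposition}

\begin{proof}
Let $F$ be the chosen Seifert surface for $L_{1^k2}$, made transverse to $L_3$, and let $c=G\cap F$. Remove from $F$ a thin annulus around $c$ and a small disk around each point of $F\cap L_3$. The annulus is bounded by push-offs $c^+$ and $c^-$ of $c$ to the positive and negative sides of $G$. The disks are bounded by meridians of $L_3$, whose signed count is $\gamma^k(L)$. What remains of $F$ lies in $M\sm G$. Since $c$ is oriented by $n_G\times n_F$, its boundary gives the relation
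\[
[L_{1^k2}]+[c^+]-[c^-]-\gamma^k(L)\,[m]=0.
\]
A lift of the annulus joins the copy of $c^-$ in $S$ to the copy of $c^+$ in $tS$, so $[c^-]=t[c^+]$. Also $[c^+]=[L_{1^{k+1}2}]$ by definition. Hence
\[
[L_{1^k2}]=\gamma^k(L)\,[m]+x\,[L_{1^{k+1}2}].
\]
Iterating gives $[L_2]=\sum_{k<n}\gamma^k(L)\,x^k[m]+x^n[L_{1^n2}]$.
\end{proof}

The next lemma says that such expansions are unique. We will use it in dimensions three and four.

\begin{lemma}\label{lem:unique}
Let $p\colon\wt W\to W$ be an infinite cyclic cover with deck group generated by $t$, and let $u\in H_1(\wt W)$. Suppose that
\begin{enumerate}
\item[(a)] $p_*\colon H_2(\wt W)\to H_2(W)$ is onto, and
\item[(b)] $p_*u$ has infinite order in $H_1(W)$.
\end{enumerate}
If $f\in\Z[[x]]$ satisfies $fu\equiv0\pmod{x^n}$, then $x^n$ divides $f$.
\end{lemma}

\begin{proof}
The exact sequence of chain complexes $0\to C_*(\wt W)\xrightarrow{x}C_*(\wt W)\to C_*(W)\to0$ gives the exact sequence
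\[
H_2(\wt W)\xrightarrow{\ p_*\ }H_2(W)\longrightarrow H_1(\wt W)\xrightarrow{\ x\ }H_1(\wt W)\xrightarrow{\ p_*\ }H_1(W).
\]
By (a), multiplication by $x$ is injective on $H_1(\wt W)$. After truncating $f$, we may assume that it is a polynomial in $x$ and that $fu=x^nv$ for some $v\in H_1(\wt W)$. If $n>0$, then applying $p_*$ and using (b) shows that $f$ has constant term zero. Cancel $x$ from both sides and induct on $n$.
\end{proof}

\begin{corollary}\label{cor:unique}
If $f\in\Z[[x]]$ satisfies $[L_2]\equiv f\,[m]\pmod{x^n}$ in $H_1(\wt M)$, then $f\equiv\Gamma_L\pmod{x^n}$.
\end{corollary}

\begin{proof}
The group $H_2(M)$ is generated by a torus around $L_3$, which misses $G$ and therefore lifts. The meridian $m$ has infinite order in $H_1(M)$. By Proposition~\ref{prop:expansion}, we may apply Lemma~\ref{lem:unique} to $(f-\Gamma_L)[m]$.
\end{proof}

In particular, once $G$ is fixed, $\Gamma_L$ does not depend on the surfaces $F$.

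\section{Weak cobordism and the invariance of the $\gamma$-invariants}\label{sec:weak}

We use the equivalence relation of \cite[Definition~2.1]{DP26}, in its continuous version.

\begin{definition}
Let $L$ and $L'$ be $3$-component links with a distinguished component. A \emph{weak cobordism} between them is a triple $(A,Y_2,Y_3)$ of disjoint, compact, connected, oriented surfaces, properly and continuously embedded in $S^3\times[0,1]$, with the following properties. The surface $A$ is an annulus from $L_1\times\{0\}$ to $L_1'\times\{1\}$. For $i=2,3$, the surface $Y_i$ runs from $L_i\times\{0\}$ to $L_i'\times\{1\}$, and the map $H_1(Y_i)\to H_1(S^3\times[0,1]\sm A)$ is zero.
\end{definition}

If $Y_i$ is an annulus, the last condition just says that $\lk(L_1,L_i)=0$. So every concordance is a weak cobordism, and the following theorem contains Theorem~\ref{thm:main}\eqref{main:conc}.

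\begin{theorem}\label{thm:weak}
If $L$ and $L'$ are weakly cobordant, then $\Gamma_L=t^r\,\Gamma_{L'}$ for some $r\in\Z$, whichever surfaces are used to define the two series.
\end{theorem}

\begin{proof}
Put $E=S^3\times[0,1]\sm A$ and $W=E\sm Y_3$. Cone off both ends of $S^3\times[0,1]$ and apply Alexander duality in $S^4$, which does not require local flatness. This shows that $H_1(E)\cong\Z$, that $H_2(E)=0$, and that the linking numbers with $A$ and $Y_3$ give an isomorphism $H_1(W)\cong\Z^2$. In particular, meridians $m$ of $L_3$ and $m'$ of $L_3'$ represent the same class in $H_1(W)$, and this class has infinite order.

Let $\wt E$ be the infinite cyclic cover of $E$, and let $\wt W$ be the part lying over $W$. Over the two ends, $\wt W$ restricts to the covers of Section~\ref{sec:expansion} for $L$ and $L'$. We may therefore view $[L_2]$, $[m]$, $[L_2']$ and $[m']$ in $H_1(\wt W)$. By hypothesis, $Y_2$ and $Y_3$ lift to $\wt E$. A lift of $Y_2$ lies in $\wt W$ and shows that
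\[
[L_2]=t^a[L_2']\quad\text{for some }a\in\Z.
\]

A local homeomorphism of manifolds that is injective on a compact set is injective on a neighborhood of that set. Applying this to a lift of $Y_3$, we find an open neighborhood $U\subset E$ of $Y_3$ that also lifts. Since $H_2(E)=0$, the Mayer--Vietoris sequence of $E=W\cup U$ shows that
\[
H_i(U\sm Y_3)\longrightarrow H_i(W)\oplus H_i(U)
\]
is onto for $i=2$ and injective for $i=1$. By the first statement, every class in $H_2(W)$ is carried by $U\sm Y_3$, and so lifts to $\wt W$. Thus Lemma~\ref{lem:unique} applies to $\wt W$ and $u=[m']$. Next, take $m$ and $m'$ small enough to bound disks in $U$. They are homologous in $W$, so by the second statement they are homologous in $U\sm Y_3$. Lifting this homology gives
\[
[m]=t^b[m']\quad\text{for some }b\in\Z.
\]

Proposition~\ref{prop:expansion}, applied at both ends, now yields
\[
t^b\,\Gamma_L\,[m']\equiv[L_2]=t^a[L_2']\equiv t^a\,\Gamma_{L'}\,[m']\pmod{x^n}
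\]
for every $n$. By Lemma~\ref{lem:unique}, $t^b\,\Gamma_L=t^a\,\Gamma_{L'}$.
\end{proof}

\section{The $\gamma$-invariants as Magnus coefficients}\label{sec:milnor}

We start with Milnor's definition. For a group $P$, write $P_2=[P,P]$ and $P_{q+1}=[P,P_q]$. Let $\pi$ be the fundamental group of $S^3\sm L$. An arc from the base point to $L_j$ determines a meridian $m_j$ and a $0$-framed longitude $\ell_j$ in $\pi$. The meridians generate $\pi/\pi_q$, so we may choose a word $w_j$ in them that represents $\ell_j$ modulo $\pi_q$. The \emph{Magnus expansion} of a word is obtained by substituting $m_i=1+X_i$, where the $X_i$ are noncommuting variables. For $1\le s<q$, let $\mu(i_1\cdots i_sj)$ be the coefficient of $X_{i_1}\cdots X_{i_s}$ in the expansion of $w_j$. Let $\Delta(I)$ be the greatest common divisor of the $\mu(J)$, where $J$ runs over the proper subsequences of $I$ of length at least two and their cyclic permutations.

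\begin{theorem}[{Milnor \cite[Theorems~5 and~6]{Mil57}}]\label{thm:Milnor}
For $q$ at least the length of $I$, the residue class $\bar\mu_L(I)$ of $\mu(I)$ modulo $\Delta(I)$ is independent of $q$, the arcs and the words. It is unchanged by cyclic permutation of $I$.
\end{theorem}

By induction on length, cyclic symmetry lets us omit the permutations from the definition of $\Delta(I)$. Changing the order in which loops are multiplied reverses every word, and so replaces $\mu(i_1\cdots i_sj)$ by $\mu(i_s\cdots i_1j)$. Hence Theorem~\ref{thm:Milnor} is valid in either convention.

\begin{proposition}\label{prop:magnus}
Choose the base point and the arcs to $L_2$ and $L_3$ in the complement of $G$. If $q\ge k+3$, then $\mu(31^k2)=\gamma^k(L)$ as integers.
\end{proposition}

\begin{proof}
Let $P=\pi_1(M)$, and let $\phi\colon P\to\Z$ be linking number with $L_1$. For $g\in\ker\phi$, let $[g]\in H_1(\wt M)$ be the class of the lift of $g$ that starts in $S$. This defines a homomorphism on $\ker\phi$. We have $[\ell_2]=[L_2]$ and $[m_3]=[m]$ by the choice of arcs, and
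\[
[h^{-1}gh]=t^{\phi(h)}[g]\qquad\text{for }h\in P.
\]
In particular $[h^{-1}ghg^{-1}]=(t^{\phi(h)}-1)[g]$ is a multiple of $x[g]$. Since $P_2\subset\ker\phi$, induction on $q$ gives $[g]\equiv0\pmod{x^{q-2}}$ for all $g\in P_q$.

Delete every $m_2^{\pm1}$ from $w_2$ and call the result $w$. This does not affect the Magnus coefficients of monomials in $X_1$ and $X_3$. The map $\pi\to P$ kills $m_2$, so $w$ represents $\ell_2$ in $P/P_q$. The exponent sum of $m_1$ in $w$ is $\lk(L_1,L_2)=0$, so in the free group we can write
\[
w=\prod_j m_1^{-a_j}\,m_3^{\varepsilon_j}\,m_1^{a_j},\qquad a_j\in\Z,\quad\varepsilon_j=\pm1.
\]
Put $f=\sum_j\varepsilon_jt^{a_j}$. Then $[L_2]\equiv[w]=f\,[m]\pmod{x^{q-2}}$, and Corollary~\ref{cor:unique} gives
\begin{equation}\label{eq:f}
f\equiv\Gamma_L\pmod{x^{q-2}}.
\end{equation}
On the other hand, the part of the Magnus expansion of $w$ that has degree one in $X_3$ is
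\begin{equation}\label{eq:magnus}
\sum_j\varepsilon_j\,(1+X_1)^{-a_j}\,X_3\,(1+X_1)^{a_j}.
\end{equation}
The coefficient of $X_3X_1^k$ here is the coefficient of $x^k$ in $f$, which is $\gamma^k(L)$ by \eqref{eq:f}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main:milnor} and Remark~\ref{rmk:sign}]
Proposition~\ref{prop:magnus} and cyclic symmetry give
\[
\gamma^k(L)=\mu(31^k2)\equiv\mu(1^k23)\pmod{\Delta(1^k23)}.
\]
It remains to identify the modulus. A proper subsequence of $1^k23$ is either $1^i23$ with $i<k$, or of the form $1^ij$. Setting $m_2=m_3=1$ turns each $w_j$ into the trivial word, because $\ell_j$ has linking number zero with $L_1$. So $\mu(1^ij)=0$, and $\Delta(1^k23)=\gcd\{\bar\mu_L(1^i23)\mid i<k\}$, as required.

If loops are multiplied from left to right, then $\mu(31^k2)$ is instead the coefficient of $X_1^kX_3$ in \eqref{eq:magnus}. This is the coefficient of $x^k$ in $\sum_j\varepsilon_jt^{-a_j}$. By \eqref{eq:f}, it is also the coefficient of $x^k$ in
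\[
\sum_{i\ge0}\gamma^i(L)\,(t^{-1}-1)^i=\sum_{i\ge0}\gamma^i(L)\,(-x+x^2-\cdots)^i,
\]
which is $(-1)^k\gamma^k(L)$ plus an integer combination of the $\gamma^i(L)$ with $i<k$. The modulus is identified as before, and by induction on $k$ it equals $\gcd\{\gamma^i(L)\mid i<k\}$. Thus $\gamma^k(L)\equiv(-1)^k\bar\mu_L(1^k23)$ in this convention.
\end{proof}

\section{Further questions}\label{sec:questions}

Davis and Park ask which other infinite families of Milnor invariants have integer lifts \cite[Section~8]{DP26}. It is natural to look for them in covers with larger deck groups. The proof of Lemma~\ref{lem:unique} does not carry over directly, since it uses that the augmentation ideal of $\Z[t^{\pm1}]$ is principal.

\begin{problem}
Find a version of Lemma~\ref{lem:unique} for the $\Z^d$-cover determined by $d$ distinguished components, and describe the resulting digits in terms of Seifert surfaces.
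\end{problem}

\begin{thebibliography}{MM03}

\bibitem[Coc85]{Coc85}
T.~D. Cochran, \emph{Geometric invariants of link cobordism}, Comment. Math. Helv. \textbf{60} (1985), 291--311.

\bibitem[Coc90]{Coc90}
T.~D. Cochran, \emph{Derivatives of links: Milnor's concordance invariants and Massey's products}, Mem. Amer. Math. Soc. \textbf{84} (1990), no.~427.

\bibitem[DP26]{DP26}
C.~W. Davis and J.~Park, \emph{Lifting Milnor invariants for 3-component links}, preprint (2026), arXiv:2605.23086.

\bibitem[KY79]{KY79}
S.~Kojima and M.~Yamasaki, \emph{Some new invariants of links}, Invent. Math. \textbf{54} (1979), 213--228.

\bibitem[Lev99]{Lev99}
J.~Levine, \emph{A factorization of the Conway polynomial}, Comment. Math. Helv. \textbf{74} (1999), 27--53.

\bibitem[MM03]{MM03}
B.~Mellor and P.~Melvin, \emph{A geometric interpretation of Milnor's triple linking numbers}, Algebr. Geom. Topol. \textbf{3} (2003), 557--568.

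\bibitem[Mil54]{Mil54}
J.~Milnor, \emph{Link groups}, Ann. of Math. (2) \textbf{59} (1954), 177--195.

\bibitem[Mil57]{Mil57}
J.~Milnor, \emph{Isotopy of links}, Algebraic Geometry and Topology: A Symposium in Honor of S.~Lefschetz, Princeton University Press, 1957, 280--306.

\bibitem[Mil68]{Mil68}
J.~Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[Mur66]{Mur66}
K.~Murasugi, \emph{On Milnor's invariant for links}, Trans. Amer. Math. Soc. \textbf{124} (1966), 94--110.

\bibitem[Por80]{Por80}
R.~Porter, \emph{Milnor's $\bar\mu$-invariants and Massey products}, Trans. Amer. Math. Soc. \textbf{257} (1980), 39--71.

\bibitem[Tra84]{Tra84}
L.~Traldi, \emph{Milnor's invariants and the completions of link modules}, Trans. Amer. Math. Soc. \textbf{284} (1984), 401--424.

\bibitem[TY07]{TY07}
T.~Tsukamoto and A.~Yasuhara, \emph{A factorization of the Conway polynomial and covering linkage invariants}, J. Knot Theory Ramifications \textbf{16} (2007), 631--640; arXiv:math/0405481.

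\end{thebibliography}
\end{document}
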